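\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\barPh}{\overline{\Phi}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\Cau}{\mathsf{C}}
\newcommand{\Hb}{\overline{H}}

\title[The Cauchy combination test under general correlation]{Fixed-level exactness of the Cauchy combination test under general Gaussian correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ota (2026) proved that the Cauchy combination test (CCT) of $K$ one-sided Gaussian $p$-values with common correlation $\rho_K\downarrow0$ is asymptotically exact at a fixed level if and only if $\rho_K(\log K)^3\to0$. We remove the assumption of a common correlation. Our results cover every correlation matrix whose off-diagonal entries stay away from $\pm1$ and are $O(1/\log K)$ outside a sparse set. On this class the statistic is an explicit polynomial of the data plus a conditionally $1$-stable variable. For nonnegative correlations, the one-sided test is exact if and only if the average correlation is $o((\log K)^{-3})$. For correlations of any sign, the two-sided test is exact at all levels if and only if the Frobenius norm of the matrix is $o(K/(\log K)^2)$. For the one-sided test the scale $1/\log K$ is optimal: on any larger scale, two matrices with the same entries can have limiting sizes $\alpha$ and $1/2$. We also determine when Ota's one-parameter calibration is exact, and we construct a calibration that is exact on the whole class without knowledge of the matrix.
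\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Cauchy combination test of Liu and Xie \cite{LX} maps each of $K$ $p$-values to a Cauchy score and refers the average $T_K$ of the scores to the standard Cauchy law. This reference is exact under independence, and under Gaussian dependence it is accurate in the far tail. Its accuracy at a level such as $0.05$, when $K$ is large, is a separate question.

Ota \cite{Ota} answered that question for one-sided $p$-values with a common correlation $\rho_K\downarrow0$. The test is asymptotically exact if and only if $\rho_K(\log K)^3\to0$, and a Gaussian-smoothed Cauchy reference (BL-CCT) restores exactness when $\rho_K\log K\to0$. The proofs condition on the single latent factor. That paper leaves open multi-factor and heterogeneous block dependence, the adequacy of a one-parameter reference in such models, and two-sided $p$-values.

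We study these questions for general correlation matrices. No factor structure, stationarity or invertibility is assumed. The empirical Hermite moments of the observed statistics take over the role of the latent factor.

\subsection{Main contributions}
We work under Condition (B) of Section~\ref{sec:setup}, which restricts only the sizes of the entries of the correlation matrix $\Sigma_K=(\rho_{ij})$. Our first result, Theorem~\ref{thm:main}, writes $T_K$ as a computable polynomial plus a conditionally $1$-stable term. From it we derive, for nonnegative correlations and one-sided $p$-values,
\begin{equation}\label{eq:intro}
 \Pbb\{T_K>\cot(\pi\alpha)\}\to\alpha
 \quad\Longleftrightarrow\quad
 \frac{(\log K)^3}{K^2}\sum_{i,j}\rho_{ij}\to0 .
\end{equation}
An additional argument recovers the criterion of \cite{Ota} on its whole range. It also shows that a stationary sequence with correlations $\varrho_n\downarrow0$ gives an exact test if and only if $\varrho_n(\log n)^3\to0$. Signed correlations produce a hierarchy of further thresholds. For two-sided $p$-values the criterion is $\|\Sigma_K\|_F=o(K/(\log K)^2)$.

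One would like \eqref{eq:intro} to hold whenever the correlations are nonnegative and tend to zero. We disprove this. Both implications fail once the entries may be of larger order than $1/\log K$, by however slow a factor. In that range no criterion based only on the list of entries exists (Theorem~\ref{thm:sharp}).

Finally, we give a necessary and sufficient condition for exactness of BL-CCT under nonnegative correlations. We then introduce a self-calibrated test that is exact throughout (B), uses no information about $\Sigma_K$, and keeps the sparse detection range of the CCT.

\subsection{Related work}
Most theory for the CCT lets the level tend to zero; see \cite{LX,Long,Gui} and the recent papers \cite{YX,Liu}. The closest work is \cite{Ota}, to which the scale $s_K$, the constant $\kappa$ and the idea of a stable fluctuation around a random centring are due.

Sly and Heyde \cite{SH} obtained sums of independent Hermite and stable limits for heavy-tailed functions of long-memory Gaussian sequences, and used hypercontractivity to separate the extremes. We use the same tool. At tail index one, their polynomially decaying correlations give a purely stable limit; the effects studied here occur on logarithmic scales. The scale $1/\log K$ is classical for Gaussian extremes. Below it they behave as under independence \cite{Berman}, and at it they have mixed limits \cite{MY}.

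Hermite expansions of the empirical distribution of correlated $z$-values, and inference conditional on their coefficients, come from multiple testing \cite{Efron,Schw,DR,SS}. To separate the centring from the extremes we use the contrast between noise stability and noise sensitivity \cite{BKS}, together with Kane's bound for polynomials \cite{Kane}.

\subsection{Notation}
Put $L=\log K$. The variables $N$ and $V$ are standard normal, with density $\ph$ and upper tail $\barPh$. The variable $\Cau$ is standard Cauchy, is independent of everything else, and has upper tail $\bar F$. Set $t_\alpha=\cot(\pi\alpha)$ and $\kappa=4\sqrt2/(3\pi)$. The probabilists' Hermite polynomials are denoted by $H_k$. Except in Corollary~\ref{cor:range}(ii), $K$ may run through any infinite set of integers, so the results apply along subsequences.

\subsection{Organization}
Section~\ref{sec:setup} describes the model. Section~\ref{sec:raw} treats the raw CCT, Section~\ref{sec:cal} its calibration and Section~\ref{sec:power} power. Section~\ref{sec:conc} lists what remains open. All proofs are in the appendices.

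\section{Setup and the class of correlation matrices}\label{sec:setup}

Under the null hypothesis, $Z=(Z_1,\dots,Z_K)\sim N(0,\Sigma_K)$, where $\Sigma_K=(\rho_{ij})$ is a correlation matrix. The one-sided and two-sided scores are
\[
 f_1(z)=\cot\{\pi\barPh(z)\},\qquad f_2(z)=\cot\{2\pi\barPh(|z|)\}.
\]
We write $f$ for either score and put $T_K=K^{-1}\sum_if(Z_i)$. The CCT is \emph{exact at level $\alpha$} if $\Pbb(T_K>t_\alpha)\to\alpha$. Dependence is measured by
\[
 m_k=\frac1{K^2}\sum_{i,j=1}^K\rho_{ij}^k\ \ge0,
 \qquad s_K=\sqrt{m_1}\,L^{3/2}.
\]
Thus $m_0=1$, and $m_1$ is the variance of the average of the $Z_i$. Under equicorrelation, $s_K$ agrees with the boundary-layer scale of \cite{Ota} up to $o(1)$.

\medskip\noindent\textbf{Condition (B).}
\begin{itemize}
\item[(B1)] There is $r\in(0,1)$ such that $|\rho_{ij}|\le r$ for all $i\ne j$ and all $K$.
\item[(B2)] For every $\eta>0$ there is $c<\infty$ such that, for all large $K$, at most $K^{1+\eta}$ pairs $(i,j)$ have $|\rho_{ij}|>c/L$.
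\end{itemize}

Condition (B2) holds if all off-diagonal entries are $O(1/L)$, and for stationary sequences with correlations $O(1/\log n)$. It holds if $\lambda_{\max}(\Sigma_K)=K^{o(1)}$, because $\sum\rho_{ij}^2\le K\lambda_{\max}(\Sigma_K)$. It is preserved by convex combinations of two matrices. Strong local dependence may therefore coexist with any number of weak global factors.

We now define the statistics that replace the latent factor. Let
\[
 d=\lceil\log L\rceil,\qquad \Hb_k=\frac1K\sum_{i=1}^KH_k(Z_i),\qquad
 w_k=\E\bigl[f(N)\1\{|f(N)|\le K\}H_k(N)\bigr],
\]
and
\begin{equation}\label{eq:W}
 W_K=\sum_{k=1}^d\frac{w_k\Hb_k}{k!},\qquad
 M_K^\pm=\sum_{k=0}^d\frac{(\pm\sqrt{2L})^k\,\Hb_k}{k!}.
\end{equation}
Set $\Theta_K=(M_K^+,M_K^-)$ for the one-sided score and $\Theta_K=((M_K^++M_K^-)/2,\,1)$ for the two-sided score. These quantities are computed from the data without using $\Sigma_K$.

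For $\theta=(\theta^+,\theta^-)\in(0,\infty)^2$, put
\[
 \Lambda_\theta(dx)=\bigl(\theta^+\1\{x>0\}+\theta^-\1\{x<0\}\bigr)\frac{dx}{\pi x^2}.
\]
Let $\mathsf S_\theta$ be the $1$-stable law with characteristic function
\[
 t\mapsto\exp\int\bigl(e^{itx}-1-itx\1\{|x|\le1\}\bigr)\Lambda_\theta(dx).
\]
The law $\mathsf S_{(1,1)}$ is standard Cauchy.

\section{Raw CCT at fixed levels}\label{sec:raw}

\subsection{Polynomial centring and stable fluctuation}

\begin{theorem}[Decomposition under general correlation]\label{thm:main}
Assume (B), and use either score. Then $\Theta_K$ is bounded in mean square. Along any subsequence on which $(W_K,\Theta_K)\dto(W,\Theta)$ in $[-\infty,\infty]\times\R^2$, we have $\Theta\in(0,\infty)^2$ almost surely and
\[
 (W_K,\Theta_K,T_K-W_K)\dto(W,\Theta,S),
\]
where $S$ has conditional law $\mathsf S_\Theta$ given $(W,\Theta)$. If also $L^2m_2\to0$, then $\Theta_K\to(1,1)$ in probability and, for every $t\in\R$,
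\begin{equation}\label{eq:size}
 \Pbb(T_K>t)=\E\bar F(t-W_K)+o(1).
\end{equation}
\end{theorem}

Every subsequence has a further subsequence of the stated kind. Hence $T_K-W_K$ is always tight, even when $W_K$ diverges.

Under equicorrelation with factor $V$ and $\rho_KL\to c$, we have $\E[\Hb_k\mid V]=\rho_K^{k/2}H_k(V)$. Then $W_K$ reduces to the conditional truncated mean of the score, and $M_K^\pm\to\exp(-c\pm\sqrt{2c}\,V)$. This is the unconditional form of \cite[Theorem 3.3]{Ota}.

\subsection{Nonnegative correlations}
In this subsection and the next, the score is one-sided and $\alpha\in(0,1/2)$ is fixed.

\begin{theorem}[Exactness criterion]\label{thm:pos}
Assume (B) and $\rho_{ij}\ge0$ for all $i,j$. Then $\liminf\Pbb(T_K>t_\alpha)\ge\alpha$, and
\begin{align*}
 \Pbb(T_K>t_\alpha)\to\alpha&\iff s_K\to0,\\
 \Pbb(T_K>t_\alpha)\to\tfrac12&\iff s_K\to\infty.
\end{align*}
\end{theorem}

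The limit $1/2$ comes from the following result, which does not need (B).

\begin{proposition}\label{prop:half}
Assume $\rho_{ij}\ge0$ for all $i,j$. Suppose that $1/L\le\delta_K\to0$, that at most $K^{4/3}$ entries of $\Sigma_K$ exceed $\delta_K$, and that $m_1/\delta_K^3\to\infty$. Then $\Pbb(T_K>t)\to1/2$ for every $t\in\R$.
\end{proposition}

Together, the two results remove the restriction to the scale $1/L$ for two natural families.

\begin{corollary}\label{cor:range}
\begin{enumerate}
\item[(i)] Suppose that $0\le\rho_{ij}\le\delta_K\to0$ for $i\ne j$, and that $\delta_K^3=o(m_1)$. Then the CCT is exact at level $\alpha$ if and only if $s_K\to0$.
\item[(ii)] Suppose that $\rho_{ij}=\varrho_{|i-j|}$, where $1>\varrho_1\ge\varrho_2\ge\cdots\to0$. Then the CCT is exact at level $\alpha$ if and only if $\varrho_n(\log n)^3\to0$.
\end{enumerate}
\end{corollary}

Part (i) applies whenever the largest off-diagonal entry tends to zero and is $O(m_1)$. In particular, it contains \cite[Corollary 3.5]{Ota}. Part (ii) is the analogue for the CCT of Berman's condition $\varrho_n\log n\to0$.

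\subsection{Optimality of the scale $1/\log K$}

\begin{theorem}[No entrywise criterion on larger scales]\label{thm:sharp}
Let $c_K\to\infty$ and $s\in[0,\infty]$. For all large $K$ there are block-diagonal correlation matrices $\Sigma_K'$ and $\Sigma_K''$ with the following properties.
\begin{enumerate}
\item[(i)] They have the same entries, counted with multiplicity. The off-diagonal entries lie in $[0,c_K/L]$ and tend to zero.
\item[(ii)] Their common value of $s_K$ tends to $s$.
\item[(iii)] For every $\alpha\in(0,1/2)$, the size $\Pbb(T_K>t_\alpha)$ tends to $\alpha$ under $\Sigma_K'$ and to $1/2$ under $\Sigma_K''$.
\end{enumerate}
\end{theorem}

The choices $s=0$ and $s=\infty$ show that every implication in the two equivalences of Theorem~\ref{thm:pos} fails when $c/L$ in (B2) is replaced by $c_K/L$. By (i), no other function of the list of entries can decide exactness either.

\subsection{Signed correlations and two-sided $p$-values}
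Negative entries can cancel in $m_1$. Higher odd moments then decide exactness.

\begin{theorem}[One-sided test, arbitrary signs]\label{thm:signed}
Assume (B), use the one-sided score, and fix $\alpha\in(0,1/2)$.
\begin{enumerate}
\item[(i)] If $L^2m_2\to0$, then $\liminf\Pbb(T_K>t_\alpha)\ge\alpha$, and the CCT is exact at level $\alpha$ if and only if $W_K\to0$ in probability.
\item[(ii)] If $L^{2q+2}m_{2q}\to0$ for some integer $q\ge1$, then the CCT is exact at level $\alpha$ if and only if $L^{k+2}m_k\to0$ for every odd $k<2q$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every odd order occurs. Fix an odd $k\ge3$ and consider the two-factor model with $\rho_{ij}=\rho_K\cos\{2\pi(i-j)/k\}$ for $i\ne j$, where $0\le\rho_K=O(L^{-1-\varepsilon})$ for some $\varepsilon>0$. Then $m_l=O(1/K)$ for odd $l<k$, while $m_k=2^{1-k}\rho_K^k+O(1/K)$. By part (ii) with $q$ large, the test is exact if and only if $\rho_KL^{1+2/k}\to0$.
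\end{remark}

The two-sided score is even. Only even moments enter, and they cannot cancel.

\begin{theorem}[Two-sided test]\label{thm:two}
Assume (B) and use the two-sided score. The CCT is exact at every level $\alpha\in(0,1)$ if and only if
\[
 L^4m_2\to0,\qquad\text{that is,}\qquad\|\Sigma_K\|_F=o\bigl(K/(\log K)^2\bigr).
\]
\end{theorem}

Under equicorrelation with $\rho_KL=O(1)$, the two-sided threshold is therefore $\rho_KL^2\to0$. Theorems~\ref{thm:signed} and~\ref{thm:two} also show that both tests are exact at fixed levels under the assumptions of \cite{LX} for growing $K$, namely (B1) and a bounded largest eigenvalue.

\section{Calibration}\label{sec:cal}

\subsection{The one-parameter reference family}
The BL-CCT of \cite{Ota} uses the $p$-value $p_{\rm BL}(T_K;s_K)$, where $p_{\rm BL}(t;s)=\Pbb(\Cau+\kappa sV>t)$. We apply it with $s_K$ as defined in Section~\ref{sec:setup}.

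\begin{theorem}[Range of BL-CCT]\label{thm:BL}
Assume (B) and $\rho_{ij}\ge0$ for all $i,j$, and use the one-sided score. Then $p_{\rm BL}(T_K;s_K)$ converges in distribution to the uniform law on $[0,1]$ if and only if
\begin{equation}\label{eq:BL}
 L^5m_3=o(1+s_K^2).
\end{equation}
\end{theorem}

Condition \eqref{eq:BL} holds if all but $K^{3/2}$ entries are uniformly $o(1/L)$. In that case one parameter suffices for any number of factors or blocks. It can fail even for bounded $s_K$. A single block of size $\lfloor K/L\rfloor$ with correlation $1/L$, the other coordinates being independent, has $s_K\to1$ and $L^5m_3\to1$.

\subsection{A reference law computed from the data}
Let $\bar G_\theta$ be the upper tail of $\mathsf S_\theta$. Let $\widetilde\Theta_K$ be $\Theta_K$ with each coordinate replaced by its maximum with $1/K$. Define the \emph{self-calibrated} $p$-value
\[
 p_{\rm SC}=\bar G_{\widetilde\Theta_K}(T_K-W_K).
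\]

\begin{theorem}[Exactness with unknown correlation]\label{thm:SC}
Assume (B), and use either score. Then
\[
 \sup_{0\le\alpha\le1}\bigl|\Pbb(p_{\rm SC}\le\alpha)-\alpha\bigr|\to0.
\]
\end{theorem}

No restriction on signs is needed. The theorem includes equicorrelation with $\rho_KL\to c\in(0,\infty)$, where BL-CCT is not exact.

\section{Power analysis}\label{sec:power}

The centring $W_K$ contains a multiple of the sample mean, so self-calibration subtracts a common shift together with the latent factors. We make no claim for dense alternatives. Against sparse alternatives, the test is consistent above the detection boundary found for the CCT in \cite[Section 5]{Ota}.

\begin{proposition}[Sparse signals]\label{prop:power}
Assume (B) and use the one-sided score. Fix $\beta\in(0,1)$ and $\nu>(1-\sqrt{1-\beta})^2$. Shift each coordinate by $\sqrt{2\nu L}$ with probability $K^{-\beta}$, independently of the other shifts and of $Z$. Then $p_{\rm SC}\to0$ in probability.
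\end{proposition}

\section{Conclusion}\label{sec:conc}

Under (B), exactness is governed by the average correlation for nonnegatively correlated one-sided tests, and by the mean squared correlation for two-sided tests. The distortion can be removed without estimating the matrix. For one-sided tests, the scale $1/\log K$ is the largest on which the entries alone decide exactness.

Several questions remain. Beyond (B2) we have only Proposition~\ref{prop:half} and Corollary~\ref{cor:range}, and a complete criterion would have to use the arrangement of the entries. Condition (B1) cannot be dropped in general, since antithetic pairs give $T_K=0$ for the one-sided score. We have not decided whether it is needed in Theorem~\ref{thm:pos}. Theorem~\ref{thm:two} concerns all levels at once and does not exclude a coincidence at a single level. Finally, the results are asymptotic on logarithmic scales, and we have not studied the finite-sample accuracy of $p_{\rm SC}$.

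\appendix

\section{Auxiliary lemmas}

Inequalities are asserted for all large $K$. The positive constants $C$ and $c_0$ do not depend on $K$ and may change from line to line. Put
\[
 u=\sqrt{2L},\qquad U=2\sqrt L,\qquad W_{K,k}=w_k\Hb_k/k!.
\]
For a function $g$, write $\|g\|_p=(\E|g(N)|^p)^{1/p}$ and $\hat g_k=\E[g(N)H_k(N)]$.

We use the following standard facts; see \cite[Chapters 3--5]{Janson}. If $X,X'$ are jointly standard normal with correlation $\rho$, then $\E[H_k(X)\mid X']=\rho^kH_k(X')$. Hence
\begin{equation}\label{eq:orth}
 \E\bigl[g(X)\overline{g(X')}\bigr]=\sum_{k\ge0}\frac{|\hat g_k|^2\rho^k}{k!},\qquad
 \E[\Hb_k\Hb_l]=k!\,m_k\1\{k=l\}.
\end{equation}
Nelson's hypercontractive inequality gives
\begin{equation}\label{eq:nelson}
 \sum_{k\ge0}\frac{|\hat g_k|^2x^k}{k!}\le\|g\|_{1+x}^2\quad(0\le x\le1),\qquad
 \|\Hb_k\|_4\le3^{k/2}\|\Hb_k\|_2.
\end{equation}
By Mills' ratio, as $z\to\infty$,
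\begin{equation}\label{eq:mills}
 f_1(z)\ph(z)\sim\frac z\pi,\qquad f_2(z)\ph(z)\sim\frac z{2\pi},\qquad
 f_1'(z)\ph(z)=\pi\ph(z)^2\{1+f_1(z)^2\}\sim\frac{z^2}\pi.
\end{equation}
Thus, for fixed $x>0$, the positive solution of $f(z)=Kx$ is asymptotic to $u$. Also, $\{|f|\le K\}\subset[-U,U]$ and $K\Pbb(|N|>U)\to0$.

Under (B), put $\gamma=(1-r)/(1+r)$ and fix $c\ge1$ as in (B2) with $\eta=\gamma/2$. Call a pair $(i,j)$ \emph{strong} if $|\rho_{ij}|>c/L$, and \emph{weak} otherwise. Call $g=g_K:\R\to\mathbb C$ \emph{admissible} if it vanishes outside $[-U,U]$, $\sup|g|=O(K)$ and $\|g\|_1=O(L)$. For $0<\varepsilon\le1$, the function $f\1\{|f|\le\varepsilon K\}$ is admissible, because $f(N)$ is standard Cauchy.

\begin{lemma}\label{lem:tail}
Let $g$ be admissible and let $x=x_K\in[0,1]$.
\begin{enumerate}
\item[(i)] For fixed $R\ge1$ and all $k\ge0$, $\ |\hat g_k|^2/k!\le2e^{8R}\|g\|_1^2(L/R)^k$.
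\item[(ii)] $K^{-1}\sum_{k\ge0}|\hat g_k|^2x^k/k!\le CL^2K^{-(1-x)/(1+x)}$.
\item[(iii)] Under (B), $\ \sum_{k>d}|\hat g_k|^2x^km_k/k!\le K^{-1}\sum_{k\ge0}|\hat g_k|^2x^k/k!+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For complex $|\zeta|<1$, Mehler's formula reads
\[
 \sum_{k\ge0}H_k(z)^2\zeta^k/k!=(1-\zeta^2)^{-1/2}\exp\{\zeta z^2/(1+\zeta)\}.
\]
If $|z|\le U$ and $|\zeta|=R/L\le1/2$, the modulus is at most $2e^{8R}$. Cauchy's estimate gives $H_k(z)^2/k!\le2e^{8R}(L/R)^k$, which proves (i).

Part (ii) follows from \eqref{eq:nelson} and $\|g\|_{1+x}^{1+x}\le(\sup|g|)^x\|g\|_1$.

For (iii), split the sum defining $m_k$. The diagonal contributes at most the first term on the right. By (ii) with $x=r$, the strong off-diagonal pairs contribute at most $CL^2K^{\gamma/2-\gamma}\to0$. By (i) with $R=e^3c$, the weak pairs contribute at most $CL^2\sum_{k>d}e^{-3k}=O(1/L)$.
\end{proof}

\begin{lemma}\label{lem:low}
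Assume (B). Fix $l\ge0$, and suppose that $l$ is even or that all $\rho_{ij}\ge0$. For $k\ge l$,
\begin{equation}\label{eq:mk}
 m_k\le(c/L)^{k-l}m_l+K^{-1/2}.
\end{equation}
If $g$ is admissible and $\|g\|_1=O(A)$ with $A\in\{1,L\}$, then, uniformly for $l\le k\le d$,
\begin{equation}\label{eq:low}
 \|\hat g_k\Hb_k/k!\|_2\le CA\,4^{-k}(L^lm_l)^{1/2}+K^{-1/5}.
\end{equation}
The same bound holds with $A=1$ and $u^k$ in place of $\hat g_k$. Moreover, for $l\ge1$,
\begin{equation}\label{eq:four}
 \Bigl\|\sum_{k=l}^dW_{K,k}\Bigr\|_4\le C(L^{l+2}m_l)^{1/2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
A weak pair satisfies $|\rho_{ij}|^k\le(c/L)^{k-l}\rho_{ij}^l$, and there are at most $K^{3/2}$ strong pairs. This proves \eqref{eq:mk}.

The square of the left side of \eqref{eq:low} is $|\hat g_k|^2m_k/k!$. Apply \eqref{eq:mk} and Lemma~\ref{lem:tail}(i) with $R=16c$, and note that $L^{d+2}=K^{o(1)}$. For $u^k$, use instead $u^{2k}/k!\le e^{2R}(L/R)^k$.

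Finally, \eqref{eq:four} follows from \eqref{eq:nelson} and \eqref{eq:low}, since $\sqrt3<4$ and $d\,3^{d/2}K^{-1/5}\to0$.
\end{proof}

\begin{lemma}\label{lem:coef}
We have $w_0=0$. For the one-sided score, $w_k=0$ for even $k$, and $w_k\sim2u^{k+2}/\{\pi(k+2)\}$ for fixed odd $k$. For the two-sided score, $w_k=0$ for odd $k$, and $w_k\sim u^{k+2}/\{\pi(k+2)\}$ for fixed even $k\ge2$. In the nonvanishing cases,
\[
 \|W_{K,k}\|_2^2\asymp L^{k+2}m_k.
\]
For the one-sided score, $W_{K,1}$ is centred normal and $\|W_{K,1}\|_2\sim\kappa s_K$.
\end{lemma}

\begin{proof}
The zeros follow from parity and the symmetry of the Cauchy law. The region $|z|\le1$ contributes $O(L)$ to $w_k$. On the remaining region, integrate \eqref{eq:mills} against $H_k(z)\sim z^k$ up to the truncation point, which is asymptotic to $u$. The norms then follow from \eqref{eq:orth}.
\end{proof}

\begin{lemma}\label{lem:anti}
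Let $V_1,\dots,V_n$ be independent standard normal variables, independent of a random vector $X$. Let $F=F(V_1,\dots,V_n,X)$ be continuously differentiable and nondecreasing in each $V_b$. For $t>0$ and a polynomial $\chi\ge0$,
\[
 \E\Bigl[\1\{|F|<t\}\sum_{b=1}^n\chi(V_b)\,\partial_bF\Bigr]\le t\sqrt n\,\|V\chi(V)-\chi'(V)\|_2.
\]
\end{lemma}

\begin{proof}
Let $F_t=\max\{-t,\min(F,t)\}$. This function is bounded, nondecreasing and locally Lipschitz in each $V_b$. By Gaussian integration by parts, the left side is at most $\E[F_t\sum_b\{V_b\chi(V_b)-\chi'(V_b)\}]$. The summands are independent and centred, so the Cauchy--Schwarz inequality completes the proof.
\end{proof}

The last lemma is an integrated form of Kane's bound \cite{Kane}, and the proof is his.

\begin{lemma}\label{lem:kane}
Let $Z'$ be an independent copy of $Z$, let $\omega>0$, and let $P$ be a polynomial of degree at most $d$. Then
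\[
 \E\bigl|\arctan P(Z)-\arctan P(Z\cos\omega+Z'\sin\omega)\bigr|\le d\omega.
\]
\end{lemma}

\begin{proof}
The map $\phi\mapsto P(Z\cos\phi+Z'\sin\phi)$ is a trigonometric polynomial of degree at most $d$. Unless it is constant, it takes each value at most $2d$ times on $[0,2\pi)$. Its arctangent therefore has total variation at most $2\pi d$ over a period. The process is stationary in $\phi$, so the expected variation on $[0,\omega]$ is at most $d\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Assume (B) throughout. Put $\omega=L^{-1/4}$, $\vartheta=\cos\omega$ and $\sigma=\sin\omega$. With $Z'$ as in Lemma~\ref{lem:kane}, let
\[
 Y=\vartheta Z+\sigma Z',\qquad\xi=\sigma Z-\vartheta Z'.
\]
Then $Y$ and $\xi$ are independent $N(0,\Sigma_K)$ vectors and $Z=\vartheta Y+\sigma\xi$. A superscript $Y$ means that a statistic is evaluated at $Y$. This noise is too small to move $(\arctan W_K,\Theta_K)$, but we shall see that it resamples the extreme scores.

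Let $h:\R\to\mathbb C$ be bounded and measurable, and suppose that it vanishes near $0$. Define
\[
 a(z)=h(f(z)/K)\1\{|z|\le U\},\qquad a_i=a(Z_i),\qquad\tilde a_i=\E[a_i\mid Y].
\]
The function $a$ vanishes outside a set $A\subset[-U,U]$ with $\Pbb(N\in A)\le C/K$. Hence $Ka$ is admissible and $\|Ka\|_1=O(1)$. Let $h^\pm=\int_{\pm x>0}h(x)\,dx/(\pi x^2)$, and write $\Lambda_\theta(h)=\theta^+h^++\theta^-h^-$ for any $\theta\in\R^2$.

\subsection{The conditional intensity}

\begin{lemma}\label{lem:int}
In mean square,
\[
 \sum_{k=0}^d\frac{K\hat a_k\Hb_k}{k!}-\Lambda_{\Theta_K}(h)\to0,
 \qquad\sum_{i=1}^K\tilde a_i-\Lambda_{\Theta_K^Y}(h)\to0.
\]
\end{lemma}

\begin{proof}
The density of $f(N)/K$, multiplied by $K$, is $K^2/\{\pi(1+K^2x^2)\}$, which increases to $1/(\pi x^2)$. Fix $x\ne0$ and consider the solutions of $f(z)=Kx$. For the one-sided score, $z/u\to\operatorname{sign}x$. For the two-sided score, the two solutions are symmetric and $|z|/u\to\1\{x>0\}$. For fixed $k$, the ratio $H_k/u^k$ is bounded on $[-U,U]$. Dominated convergence gives $K\hat a_k/u^k\to e_k$, where
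\[
 e_k=h^++(-1)^kh^-\qquad\text{or}\qquad e_k=h^+\1\{k\text{ even}\}+h^-\1\{k=0\}
\]
for the one-sided and two-sided scores respectively. In both cases $\Lambda_{\Theta_K}(h)=\sum_{k\le d}e_ku^k\Hb_k/k!$.

By \eqref{eq:low} with $l=0$, each term $(K\hat a_k-e_ku^k)\Hb_k/k!$ tends to zero in mean square and has norm at most $C(4^{-k}+K^{-1/5})$. Summing over $k\le d$ proves the first claim.

Next, $\sum_i\tilde a_i=\sum_{k\ge0}\vartheta^kK\hat a_k\Hb_k^Y/k!$. The terms with $k\le d$ are treated in the same way, since $\vartheta\to1$. By Lemma~\ref{lem:tail}(ii) and (iii) with $x=\vartheta^2$, the remainder has squared norm at most $CL^2e^{-\sigma^2L/2}+o(1)$. This tends to zero because $\sigma^2L\sim\sqrt L$.
\end{proof}

\subsection{Conditional Poisson approximation}

\begin{lemma}\label{lem:poi}
If $|1+h|\le1$, then, in probability,
\[
 \E\Bigl[\prod_{i=1}^K(1+a_i)\Bigm|Y\Bigr]-\exp\Bigl(\sum_{i=1}^K\tilde a_i\Bigr)\to0.
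\]
\end{lemma}

\begin{proof}
Fix $n\ge2$; constants may depend on $n$. Put $\eta=\gamma/(4n)$ and take the corresponding constant $c'$ from (B2). Join $i\ne j$ by an edge when $|\rho_{ij}|>c'/L$.

At most $K^{1-\eta}$ indices have degree greater than $K^{2\eta}$, and the sum of $\E|a_i|$ over them is $O(K^{-\eta})$. Since $|1+a_i|\le1$ and $\operatorname{Re}\tilde a_i\le0$, discarding them changes both terms in the lemma by $o_p(1)$. We discard them from now on.

For a tuple $I=(i_1,\dots,i_k)$, write $a_I=\prod_la_{i_l}$ and $\tilde a_I=\prod_l\tilde a_{i_l}$. Call $I$ \emph{separated} if its entries are distinct and no two are joined. We claim that, for $1\le k\le n$,
\begin{equation}\label{eq:fact}
 \sum_{I\text{ distinct},\,|I|=k}\E[a_I\mid Y]-\Bigl(\sum_i\tilde a_i\Bigr)^k\to0
 \quad\text{in probability}.
\end{equation}
The proof does not use $|1+h|\le1$, so it also applies with $|a|$ in place of $a$. By \eqref{eq:orth} and \eqref{eq:nelson}, a standard normal pair with correlation at most $x$ in modulus satisfies
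\begin{equation}\label{eq:pair}
 \Pbb\{(X,X')\in A^2\}\le CK^{-2/(1+x)}.
\end{equation}
For $x=r$ the bound is $CK^{-1-\gamma}$.

\emph{Distinct tuples that are not separated.} Suppose that the graph induced on $I$ has $l<k$ components. There are $O(K^{l+2\eta k})$ such tuples. Retain a joined pair from one component and one index from each of the other $l-1$ components.

The covariance matrix of the retained variables is $\Gamma_0+O(1/L)$. Here $\Gamma_0$ is the identity apart from the $2\times2$ block of the pair, so its eigenvalues lie in $[1-r,2]$. The two inverse matrices differ by $O(1/L)$, and $U^2=4L$. The two normal densities therefore have bounded ratio on $[-U,U]^{l+1}$. By \eqref{eq:pair}, $\E|a_I|\le CK^{-(l-1)}K^{-1-\gamma}$. All these tuples together contribute $O(K^{2\eta k-\gamma})=o(1)$ in mean.

\emph{Tuples in the expansion of $(\sum_i\tilde a_i)^k$ that are not separated.} Their total is at most
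\[
 k^2\Bigl(\sum_i|\tilde a_i|\Bigr)^{k-2}\sum_{i=j\text{ or }i,j\text{ joined}}|\tilde a_i||\tilde a_j|.
\]
The first sum has bounded mean. Copies of $Z_i$ and $Z_j$ that are conditionally independent given $Y$ have correlation $\vartheta^2\rho_{ij}$. By \eqref{eq:pair}, the second sum has mean at most $CK^{1-2/(1+\vartheta^2)}+CK^{\eta-\gamma}\to0$. The total is thus $o_p(1)$.

\emph{Separated tuples.} The covariance matrix of $Z_I$ is $\Sigma_I=\mathrm{Id}+O(1/L)$. Let $J$ be the density of $N(0,\Sigma_I)$ with respect to $N(0,\mathrm{Id})$, so that $|\log J(\zeta)|\le C(1+|\zeta|^2)/L$. Take $\zeta\sim N(0,\mathrm{Id})$ independent of $Y$, and put $Z^*=\vartheta Y_I+\sigma\zeta$. Then
\[
 \E[a_I\mid Y]-\tilde a_I=\E\Bigl[\{J(\zeta)-1\}\prod_{l=1}^ka(Z_l^*)\Bigm|Y\Bigr].
\]
The covariance matrix of $Z^*$ is $\Gamma=\mathrm{Id}+O(1/L)$. The density comparison used above gives $\Pbb(Z^*\in A^k)\le CK^{-k}$.

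Given $Z^*=z\in[-U,U]^k$, the vector $\zeta$ is normal with mean $\sigma\Gamma^{-1}z=O(\sigma\sqrt L)$ and covariance at most $\mathrm{Id}$. Since $|J-1|\le|\log J|e^{|\log J|}$, we get $\E[|J(\zeta)-1|\mid Z^*=z]\le C(\sigma^2+1/L)$. Summing over at most $K^k$ tuples gives an error of mean $O(L^{-1/2})$. This proves \eqref{eq:fact}.

\emph{Summation.} For $0\le\tau\le1$ we have $|1+\tau a_i|\le1$. Taylor's theorem for $\tau\mapsto\prod_i(1+\tau a_i)$ gives
\[
 \Bigl|\prod_i(1+a_i)-\sum_{k<n}\frac1{k!}\sum_{I\text{ distinct},\,|I|=k}a_I\Bigr|
 \le\frac1{n!}\sum_{I\text{ distinct},\,|I|=n}|a_I|.
\]
Similarly, $|e^x-\sum_{k<n}x^k/k!|\le|x|^n/n!$ when $\operatorname{Re}x\le0$.

Let $B=\sum_{i=1}^K\E[|a_i|\mid Y]$, summed over all indices. Its mean is bounded and it does not depend on $n$. By \eqref{eq:fact} for $a$ and for $|a|$, the difference in the lemma has modulus at most $2B^n/n!+o_p(1)$. Let $K\to\infty$ and then $n\to\infty$.
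\end{proof}

\subsection{Completion of the proof}

\emph{Bounds on $\Theta_K$.} By \eqref{eq:low} with $l=0$, the variables $M_K^\pm$ are bounded in mean square. If $L^2m_2\to0$, the terms with $k\ge2$ in $M_K^\pm$ have vanishing sum by \eqref{eq:low} with $l=2$. The term with $k=1$ has variance $2Lm_1\le2L\sqrt{m_2}\to0$. Hence $\Theta_K\to(1,1)$ in that case.

Now work along a subsequence as in the theorem. Lemma~\ref{lem:int} with $h=\1\{\pm x>1\}$ shows that $\Theta^\pm\ge0$, since then $\tilde a_i\ge0$.

\emph{Splitting the statistic.} Fix $\varepsilon\in(0,1)$ and let $g=f\1\{|f|\le\varepsilon K\}$. Write $T_K-W_K=S_\varepsilon-D_\varepsilon+R_\varepsilon$, where
\begin{gather*}
 S_\varepsilon=\frac1K\sum_if(Z_i)\1\{|f(Z_i)|>\varepsilon K\},\\
 D_\varepsilon=\sum_{k=0}^d\frac{(w_k-\hat g_k)\Hb_k}{k!},\qquad
 R_\varepsilon=\sum_{k>d}\frac{\hat g_k\Hb_k}{k!}.
\end{gather*}
Lemma~\ref{lem:tail}(iii) with $x=1$ gives
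\begin{equation}\label{eq:rem}
 \limsup_K\E R_\varepsilon^2\le\limsup_K\|g\|_2^2/K\le2\varepsilon/\pi.
\end{equation}
Lemma~\ref{lem:int} with $h_0(x)=x\1\{\varepsilon<|x|\le1\}$ gives $D_\varepsilon=\Lambda_{\Theta_K}(h_0)+o_p(1)$. Fix $t\in\R$ and let $h(x)=(e^{itx}-1)\1\{|x|>\varepsilon\}$. With probability tending to one, all $|Z_i|\le U$, and then $e^{itS_\varepsilon}=\prod_i(1+a_i)$.

\emph{Joint convergence.} Let $F$ be bounded and continuous on $[-\infty,\infty]\times\R^2$. Since $d\omega\to0$, Lemma~\ref{lem:kane} and the tightness of $\Theta_K$ allow us to replace $(W_K,\Theta_K)$ by $(W_K^Y,\Theta_K^Y)$ inside bounded continuous functions. Conditioning on $Y$ and applying Lemma~\ref{lem:poi}, we obtain
\[
 \E\bigl[F(W_K,\Theta_K)e^{it(S_\varepsilon-D_\varepsilon)}\bigr]
 =\E\Bigl[F(W_K^Y,\Theta_K^Y)\exp\Bigl\{\sum_i\tilde a_i-it\Lambda_{\Theta_K^Y}(h_0)\Bigr\}\Bigr]+o(1).
\]
The exponential has modulus at most one, and $Y$ has the law of $Z$. By Lemma~\ref{lem:int}, the right side converges to
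\[
 \E\Bigl[F(W,\Theta)\exp\int_{|x|>\varepsilon}\bigl(e^{itx}-1-itx\1\{|x|\le1\}\bigr)\Lambda_\Theta(dx)\Bigr].
\]
Let $\varepsilon\downarrow0$ and use \eqref{eq:rem}. As $F$ and $t$ are arbitrary, the joint convergence follows. If $\Theta=(1,1)$, then $S$ is standard Cauchy and independent of $W$. This gives \eqref{eq:size} along the subsequence, and hence along the full sequence.

\emph{Strict positivity.} By the symmetry $Z\mapsto-Z$ and the definition of $\Theta_K$, it suffices to treat $\Theta^+$ for the one-sided score. Let $x=f_1^{-1}(\varepsilon K)$. Lemmas~\ref{lem:int} and~\ref{lem:poi}, with $h=-\1_{(\varepsilon,\infty)}$, give
\[
 \Pbb(\max_iZ_i\le x)\to\E\exp\{-\Theta^+/(\pi\varepsilon)\}\ge\Pbb(\Theta^+=0).
\]
Let $X$ be a standard normal vector with common correlation $c/L$. The normal comparison inequality \cite[Theorem 4.2.1]{LLR} and (B1) give
\[
 \Pbb(\max_iZ_i\le x)-\Pbb(\max_iX_i\le x)\le C\sum_{i<j}(\rho_{ij}-c/L)_+\,e^{-x^2/(1+r)}.
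\]
Only strong pairs contribute, so the bound is at most $K^{1+\gamma/2}K^{-1-\gamma+o(1)}\to0$. Conditioning on the common factor of $X$ and using Mills' ratio, we find
\[
 \Pbb(\max_iX_i\le x)\to\E\exp\{-e^{\sqrt{2c}V-c}/(\pi\varepsilon)\}.
\]
This limit tends to zero as $\varepsilon\downarrow0$. Hence $\Pbb(\Theta^+=0)=0$. \qed

\section{Remaining proofs in Section~\ref{sec:raw}}

For the one-sided score, $T_K$ and $W_K$ are odd functions of $Z$, so their laws are symmetric. If $L^2m_2\to0$, then \eqref{eq:size} becomes
\begin{equation}\label{eq:G}
 \Pbb(T_K>t_\alpha)=\E G(|W_K|)+o(1),\qquad
 G(w)=\tfrac12\{\bar F(t_\alpha-w)+\bar F(t_\alpha+w)\}.
\end{equation}
For $\alpha<1/2$ we have $t_\alpha>0$. Differentiation shows that $G$ increases strictly on $[0,\infty)$, from $\alpha$ to $1/2$.

We also use the function $g_R=\1_{[R/2,R]}/\ph$ for $R\to\infty$ with $R^2\le L$. By \eqref{eq:mills}, for large $R$,
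\begin{equation}\label{eq:gR}
 f_1'\ge R^2g_R/20,\qquad\E g_R(N)=R/2,\qquad\E g_R(N)^2\le CR\sqrt K.
\end{equation}
A standard normal pair with correlation $\rho\in[0,1)$ has density at most $(1-\rho^2)^{-1/2}e^{\rho xy/(1+\rho)}\ph(x)\ph(y)$. Hence
\begin{equation}\label{eq:gg}
 \E[g_R(X)g_R(X')]\le(1-\rho^2)^{-1/2}e^{\rho R^2}R^2/4.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:half}}
Let $V=\Hb_1/\sqrt{m_1}$ and $b_i=\E[Z_iV]$. Then $0\le b_i\le1$ and $K^{-1}\sum_ib_i=\sqrt{m_1}$. The vector $(Z_i-b_iV)_i$ is independent of $V$. With that vector held fixed, $\partial_VT_K=K^{-1}\sum_ib_if_1'(Z_i)\ge0$.

Fix $\varepsilon\in(0,1)$. Put $R^2=\varepsilon/\delta_K$ and $D=K^{-1}\sum_ib_ig_R(Z_i)$, so that $\E D=\sqrt{m_1}R/2$. By \eqref{eq:gg}, the pairs with $\rho_{ij}\le\delta_K$ contribute at most $(e^\varepsilon+o(1))(\E D)^2$ to $\E D^2$. By Cauchy--Schwarz and \eqref{eq:gR}, the other pairs contribute at most $CRK^{-1/6}$. This is $o((\E D)^2)$, because $m_1\ge L^{-3}$.

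Chebyshev's inequality gives $\Pbb(D<\E D/2)\le4(e^\varepsilon-1)+o(1)$. Outside this event, $\partial_VT_K\ge\sqrt{m_1}R^3/80$. Lemma~\ref{lem:anti} with $n=1$ and $\chi=1$ now yields, for $t>0$,
\[
 \Pbb(|T_K|<t)\le4(e^\varepsilon-1)+80\,t\,\varepsilon^{-3/2}(\delta_K^3/m_1)^{1/2}+o(1).
\]
Let $K\to\infty$ and then $\varepsilon\downarrow0$. Thus $|T_K|\to\infty$ in probability, and symmetry completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:pos}}
It suffices to consider subsequences on which $s_K\to s\in[0,\infty]$. If $s=\infty$, apply Proposition~\ref{prop:half} with $\delta_K=c'/L$, where $c'\ge1$ comes from (B2) with $\eta=1/3$. The size tends to $1/2$.

If $s<\infty$, then \eqref{eq:mk} gives $L^2m_2\le cLm_1+o(1)\to0$, so \eqref{eq:G} applies. By Lemma~\ref{lem:coef}, orthogonality and \eqref{eq:four} with $l=1$,
\[
 (\kappa+o(1))s_K\le\|W_K\|_2\le\|W_K\|_4\le Cs_K+o(1).
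\]
Thus $W_K^2$ is uniformly integrable, and every distributional limit $W$ satisfies $\kappa s\le\|W\|_2\le Cs$. The corresponding limiting size $\E G(|W|)$ lies in $[\alpha,1/2)$. It equals $\alpha$ exactly when $s=0$. \qed

\subsection{Proof of Corollary~\ref{cor:range}}
For (i), pass to a subsequence on which $\delta_KL$ is bounded or tends to infinity. In the first case Theorem~\ref{thm:pos} applies. In the second, Proposition~\ref{prop:half} gives limiting size $1/2$, and $s_K^2=(m_1/\delta_K^3)(\delta_KL)^3\to\infty$.

For (ii), monotonicity gives $\varrho_K\le m_1\le\varrho_{\lceil\sqrt K\rceil}+3K^{-1/2}$. Hence $s_K\to0$ if and only if $\varrho_n(\log n)^3\to0$. If $\varrho_n\log n$ is bounded, then (B) holds and Theorem~\ref{thm:pos} applies.

Otherwise, let $K$ run through the integers for which $\varrho_K\log K=\max_{n\le K}\varrho_n\log n$. Along them, $\varrho_KL\to\infty$ and $\varrho_{\lceil K^{1/4}\rceil}\le4\varrho_K$. Proposition~\ref{prop:half} applies with $\delta_K=4\varrho_K$, since $m_1/\delta_K^3\ge1/(64\varrho_K^2)$. Both sides of the equivalence therefore fail. \qed

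\subsection{Proof of Theorem~\ref{thm:sharp}}
Decreasing $c_K$ if necessary, assume $c_K\le\sqrt{\log L}$. Put $\rho=c_K/L$. Choose integers $n$ with
\[
 L^2\le n\le2c_K^2L^2,\qquad c_KL^2/n\to s^2.
\]
This is possible for every $s\in[0,\infty]$. Let $\ell=\lfloor K/n\rfloor$.

The matrix $\Sigma_K''$ has $n$ blocks of size $\ell$, each with common correlation $\rho$. For $\Sigma_K'$, let $\ell'$ be the largest integer with $\binom{\ell'}2\le n\binom\ell2$, and put $j=n\binom\ell2-\binom{\ell'}2$. Then $j<\ell'\sim K/\sqrt n$. The matrix $\Sigma_K'$ has one block of size $\ell'$ and $j$ blocks of size two, all with correlation $\rho$. In both models the other coordinates are independent. Property (i) holds by construction, and (ii) follows from $m_1\sim\rho/n$.

\emph{The matrix $\Sigma_K'$.} The independent coordinates contribute a Cauchy variable with scale tending to one. The blocks of size two contribute two Cauchy variables, each with scale $j/K\to0$.

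In the large block, write $Z_i=\sqrt\rho\,V+\sqrt{1-\rho}\,\varepsilon_i$ with independent standard normal terms. Completing the square shows that the conditional density of $Z_i$ given $V$, multiplied by $e^{z^2/2}$, is $\rho^{-1/2}e^{V^2/2}$ times the $N(V/\sqrt\rho,(1-\rho)/\rho)$ density. Since $|f_1(z)|\le C(1+|z|)e^{z^2/2}$, we obtain
\[
 \E[\,|f_1(Z_i)|\mid V]\le C\rho^{-1}(1+|V|)e^{V^2/2}.
\]
The large block therefore contributes $O_p(\ell'/(K\rho))=O_p(1/c_K)$. Hence $T_K\dto\Cau$.

\emph{The matrix $\Sigma_K''$.} Let $V_b$ be the factor of block $b$. Put $R=\sqrt L$ and
\[
 Q_b=V_b^2\,\ell^{-1}\sum_{i\in b}g_R(Z_i).
\]
The $Q_b$ are independent and identically distributed. On the support of $g_R$ we have $\E[V_b^2\mid Z_i]\ge\rho Z_i^2\ge c_K/4$, so $\E Q_b\ge c_KR/8$.

Given one or two coordinates of the block with values in $[0,R]$, the factor $V_b$ is normal with mean in $[0,2\sqrt{c_K}]$ and variance at most one. With \eqref{eq:gR} and \eqref{eq:gg}, this gives
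\[
 \E Q_b^2\le Cc_K^2\bigl(e^{c_K}R^2+R\sqrt K/\ell\bigr)\le Ce^{c_K}(\E Q_b)^2.
\]
Since $e^{c_K}=o(n)$, Chebyshev's inequality shows that $\sum_bQ_b\ge nc_KR/16$ with probability tending to one. On that event,
\[
 \sum_bV_b^2\,\partial_bT_K\ge\frac{\sqrt\rho\,R^2\ell}{20K}\sum_bQ_b\ge c_0c_K^{3/2}L.
\]
Lemma~\ref{lem:anti} with $\chi(v)=v^2$ yields
\[
 \Pbb(|T_K|<t)\le\frac{Ct\sqrt n}{c_K^{3/2}L}+o(1)\le\frac{Ct}{\sqrt{c_K}}+o(1)\to0.
\]
By symmetry, the size tends to $1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:signed}}
Part (i) follows from \eqref{eq:G} and the strict monotonicity of $G$.

In (ii), H\"older's inequality gives $L^2m_2\le(L^{2q}m_{2q})^{1/q}\to0$, so (i) applies. By \eqref{eq:four} with $l=2q$, we have $W_K=P_K+o_p(1)$, where $P_K=\sum_{k<2q}W_{K,k}$. By \eqref{eq:nelson}, $\|P_K\|_4\le C\|P_K\|_2$. The Paley--Zygmund inequality then shows that $P_K\to0$ in probability if and only if $\|P_K\|_2\to0$. Finally, Lemma~\ref{lem:coef} gives $\|P_K\|_2^2\asymp\sum_{k<2q,\ k\text{ odd}}L^{k+2}m_k$. \qed

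\subsection{Proof of Theorem~\ref{thm:two}}
Exactness at every level means $T_K\dto\Cau$. Put $\tau_K=L^2\sqrt{m_2}$. Since $w_1=0$, Lemma~\ref{lem:coef} and \eqref{eq:four} with $l=2$ give
\[
 c_0\tau_K\le\|W_K\|_2\le\|W_K\|_4\le C\tau_K+o(1).
\]
If $\tau_K\to0$, then $W_K\to0$ in probability and $L^2m_2\to0$. Hence $T_K\dto\Cau$ by \eqref{eq:size}.

Otherwise, take a subsequence on which $\tau_K\to\tau\in(0,\infty]$. By the Paley--Zygmund inequality, $\Pbb(|W_K|>c_0\tau_K/2)$ is bounded away from zero. If $\tau=\infty$, then $T_K$ is not tight, because $T_K-W_K$ is tight. If $\tau<\infty$, then $L^2m_2\to0$. Along a further subsequence, $T_K\dto\Cau+W$ with $W$ finite and not almost surely zero. The characteristic function of this limit is $e^{-|t|}\E e^{itW}$, which is not identically $e^{-|t|}$. \qed

\section{Proofs in Sections~\ref{sec:cal} and~\ref{sec:power}}

\subsection{Proof of Theorem~\ref{thm:BL}}
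Put $\tau_K=1+s_K$ and $W_K'=W_K-W_{K,1}$. Lemma~\ref{lem:coef} and \eqref{eq:four}, with $l=3$ and $l=1$, give
\[
 c_0L^5m_3\le\|W_K'\|_2^2\le CL^5m_3+o(1),\qquad\|W_K\|_4\le C\tau_K.
\]
It suffices to prove the equivalence along subsequences on which $s_K/\tau_K\to\lambda\in[0,1]$ and $W_K/\tau_K\dto W^*$. On such a subsequence,
\[
 T_K/\tau_K\dto(1-\lambda)\Cau+W^*,\qquad
 (\Cau+\kappa s_KV)/\tau_K\dto(1-\lambda)\Cau+\kappa\lambda V.
\]
For $\lambda<1$, the first limit follows from Theorem~\ref{thm:main}, since $s_K$ is then bounded and $L^2m_2\to0$ by \eqref{eq:mk}. For $\lambda=1$, it follows from the tightness of $T_K-W_K$.

The second limit has a continuous law. By P\'olya's theorem, the BL $p$-value is asymptotically uniform if and only if the two limits agree. Cancelling the Cauchy characteristic function, this means $W^*\sim N(0,\kappa^2\lambda^2)$.

The variable $W_{K,1}/\tau_K$ is centred normal with variance tending to $\kappa^2\lambda^2$, so \eqref{eq:BL} is sufficient. Conversely, uniform integrability and orthogonality give
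\[
 \E(W^*)^2=\kappa^2\lambda^2+\lim\|W_K'\|_2^2/\tau_K^2,
\]
so \eqref{eq:BL} is necessary. \qed

\subsection{Proof of Theorem~\ref{thm:SC}}
The characteristic function of $\mathsf S_\theta$ is continuous in $\theta$ and has modulus $\exp\{-(\theta^++\theta^-)|t|/2\}$. Hence $(\theta,x)\mapsto\bar G_\theta(x)$ is continuous on $(0,\infty)^2\times\R$. Along a subsequence as in Theorem~\ref{thm:main}, it follows that $p_{\rm SC}\dto\bar G_\Theta(S)$. Given $\Theta$, this variable is uniform on $[0,1]$. The limit does not depend on the subsequence, and P\'olya's theorem gives uniformity in $\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:power}}
Let $Z$ be the unshifted vector, and mark the statistics of the shifted vector by an asterisk. Choose $\eta\in(0,1-\beta)$ with $\sqrt{1-\beta-\eta}+\sqrt\nu>1$. By (B2) and Tur\'an's theorem, there is a set of at least $K^{1-\eta}$ indices whose pairwise correlations are $O(1/L)$. With probability tending to one, at least $K^{1-\beta-\eta}/2$ of these indices are shifted.

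By Slepian's inequality, comparing with a common correlation of order $1/L$, the maximum of $Z_i$ over those indices is at least $\sqrt{2(1-\beta-\eta)L}\,(1-o_p(1))$. Hence there is $\delta>0$ such that, with probability tending to one, some shifted score exceeds $K^{1+\delta}$. The function $f_1$ is increasing and $\max_if_1(Z_i)=O_p(K)$. Therefore $T_K^*\ge T_K+K^\delta-O_p(1)$ with probability tending to one.

Also with probability tending to one, all shifted and unshifted coordinates are $O(\sqrt L)$. The identity $H_k(z)=\E(z+iN)^k$ gives $|H_k(z)|\le(|z|+\sqrt k)^k$. Thus all the Hermite values and coefficients in \eqref{eq:W} are at most $K^{o(1)}$ in modulus, uniformly for $k\le d$. Only $O_p(K^{1-\beta})$ coordinates are shifted, so $W_K^*-W_K$ and $\Theta_K^*-\Theta_K$ tend to zero in probability.

By Theorem~\ref{thm:main}, $T_K^*-W_K^*\to\infty$ in probability, while $\widetilde\Theta_K^*$ is tight in $(0,\infty)^2$. Hence $p_{\rm SC}\to0$ in probability. \qed

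\end{document}
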